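\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hes}{Hess}
\DeclareMathOperator{\Crit}{Crit}

\title[Hypersurfaces that are mechanical only at infinity]
{On periodic orbits of non-compact hypersurfaces that are mechanical only at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Van den Berg, Pasquotto, Rot and Vandervorst found periodic orbits on non-compact
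mechanical hypersurfaces in cotangent bundles from the non-vanishing of a homology
group in the top half. Suhr and Zehmisch extended their result to manifolds of bounded
geometry. We show that the Hamiltonian need only be mechanical, or electromagnetic,
outside a compact set. Inside this set the hypersurface is arbitrary, provided it is of
restricted contact type. No assumption is made on the topology of the base, on its loop
space, or on the sign of the potential. We also determine the relative homology of the
domain bounded by such a hypersurface when there are no periodic orbits.

\medskip
\noindent{\em AMS Subject Class:} 37J45, 53D35, 70H12.

\noindent{\em Keywords:} Periodic orbits, Weinstein conjecture, non-compact
hypersurfaces, generating functions, linking sets.

\section{Introduction}

The Weinstein conjecture predicts a periodic orbit on every compact energy hypersurface
of contact type. For mechanical Hamiltonians, which are sums of kinetic and potential
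energy, such orbits were found by Bolotin \cite{Bol}, Gluck and Ziller \cite{GZ} and
Benci \cite{Ben} by means of the Jacobi metric. Viterbo \cite{V1} showed that in
$\R^{2n}$ the mechanical form is irrelevant and the contact condition suffices. Results
of this kind in cotangent bundles were obtained by Hofer and Viterbo \cite{HV} and by
Viterbo \cite{V2}.

A non-compact hypersurface may have no periodic orbits, so one needs conditions on its
topology and on its behavior at infinity. For mechanical hypersurfaces
$\Sigma\subset\R^{2n}$, van den Berg, Pasquotto and Vandervorst \cite{BPV} identified
such conditions: the potential is asymptotically regular, and $H_{n+k}(\Sigma)\ne0$ for
some $k\ge0$. Together with Rot \cite{BPRV} they treated cotangent bundles of orientable
manifolds $M$ with flat ends whose free loop space satisfies
$H_{k+1}(\Lambda M)=H_{k+2}(\Lambda M)=0$. Suhr and Zehmisch \cite{SZ} replaced flat
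ends by bounded geometry, and replaced the condition on $\Lambda M$ by the requirement
that the potential changes sign. These proofs use the Lagrangian action, and hence
convexity in the momenta. The same holds for the work of Gong \cite{Gong} on convex
Lagrangians.

Outside the convex setting, Pasquotto, Vandervorst and Wi\'sniewska \cite{PVW}
constructed Rabinowitz Floer homology for strongly tentacular hypersurfaces in
$\R^{2n}$. Fauck, Merry and Wi\'sniewska \cite{FMW} computed it for certain
hyperboloids. They deduced the existence of periodic orbits on those compact
perturbations which are joined to such a hyperboloid by a family of strongly tentacular
hypersurfaces. In the present paper we allow any hypersurface of restricted contact type
whose ends are as in \cite{BPRV,SZ}.

\subsection{Main result}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge1$. We assume
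\emph{bounded geometry} in the sense of \cite{SZ}: the injectivity radius is positive
and the Ricci tensor is bounded. Write $\pi:T^*M\to M$ for the projection and
$\lambda=p\,dq$ for the tautological form. A smooth function $H:T^*M\to\R$ is
\emph{admissible} if, outside some compact subset of $T^*M$,
\begin{equation}\label{eq:H}
H(q,p)=\tfrac12|p-\theta_q|^2+V(q),
\end{equation}
where
\begin{itemize}
\item $\theta$ is a bounded $1$-form with $|d\theta|\to0$ at infinity, for instance
$\theta=0$;
\item $V$ is \emph{asymptotically regular}: $|\grad V|\ge c_V>0$ outside a compact set,
and $\|\hes V\|/|\grad V|\to0$ at infinity.
\end{itemize}
Put $\Sigma=H^{-1}(0)$ and $W=\{H\le0\}$. We say that $\Sigma$ is of \emph{restricted
contact type} if there is a smooth function $\varphi$ on $T^*M$ with
\[
(\lambda+d\varphi)(X_H)>0\quad\text{on }\Sigma .
\]
Nothing is required of $\varphi$ at infinity. Every regular mechanical hypersurface has
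this property, see \cite[Section 1.2]{SZ}.

\begin{theorem}\label{thm:main}
Let $H$ be admissible and let $\Sigma$ be of restricted contact type. If
$H_i(\Sigma;\Z)\neq0$ for some $i\ge n$, then $\Sigma$ carries a periodic orbit. If
moreover $\pi(\Sigma)\ne M$, then it carries one which is contractible in $T^*M$.
\end{theorem}

We derive this from a more precise statement. Let $\widetilde W$ and $\widetilde\Sigma$
be the preimages of $W$ and $\Sigma$ in $T^*\widetilde M$, where $\widetilde M$ is the
universal cover of $M$. A large disc in a fiber defines, up to sign, the \emph{fiber
class} $F\in H_n(T^*M,\{H\ge0\})\cong H_n(W,\Sigma)$. We use the same letter for the
fiber class in $T^*\widetilde M$.

\begin{theorem}\label{thm:alt}
Let $H$ be admissible and let $\Sigma$ be of restricted contact type. If $\Sigma$
carries no periodic orbit, then one of the following holds:
\begin{enumerate}
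\item[(a)] $H_*(\widetilde W,\widetilde\Sigma;\Z)=0$, and hence $H_*(W,\Sigma;\Z)=0$;
\item[(b)] $M$ is contractible, $\pi(\Sigma)=M$, and $H_*(W,\Sigma;\Z)\cong\Z$ is
generated by $F$.
\end{enumerate}
If $\pi(\Sigma)\ne M$, then {\rm(a)} already follows from the absence of periodic orbits
that are contractible in $T^*M$.
\end{theorem}

These theorems contain the main results of \cite{BPRV} and \cite{SZ}. Under the
hypotheses of \cite{BPRV}, with $M$ non-compact, one has $\pi(\Sigma)\neq M$. Otherwise
$\Sigma$ would be a sphere bundle over $M$, and since $H_{k+1}(M)$ is a summand of
$H_{k+1}(\Lambda M)=0$, the Gysin sequence would give $H_{n+k}(\Sigma)=0$. In \cite{SZ}
it is assumed that $N=\{V\le0\}$ differs from $M$ and that $H_*(N,\partial N)\ne0$. This
excludes (a), by the Thom isomorphism over $\widetilde M$.

Both alternatives occur in $\R^{2n}$, for $H=\frac12|p|^2+q_1$ and for
$H=\frac12|p|^2-\frac12|q|^2-1$ respectively. In the second example
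$\Sigma\cong S^{n-1}\times\R^n$, so $i\ge n$ cannot be weakened to $i\geq n-1$. If
$\pi(\Sigma)=M$ there may be no contractible orbit: take the flat manifold
$\mathbb T^{n-1}\times\R$, $n\geq2$, with $V=-1-q_n^2$. The contact condition cannot
simply be omitted, even if $\Sigma$ is compact \cite{Gin}. We leave open whether the
word ``restricted'' can be.

We use the action functional with free period of Rabinowitz \cite{Rab}, discretized by
generating functions as in Chaperon \cite{Cha} and Laudenbach and Sikorav \cite{LS}; see
\cite{AM} for a Lagrangian analogue. A gradient inequality of \L ojasiewicz type
replaces the penalization of \cite{BPRV}. A linking argument, modelled on
\cite{BPV,BPRV}, shows that in the absence of periodic orbits the homology of
$(W,\Sigma)$ survives in the loop space. We then join loops to show that all of this
homology vanishes if the fiber class dies, and we cut loops to show that no class other
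than the fiber class can survive. Products of based loops in finite dimensional models
were used by Kragh \cite{Kra} in the study of exact Lagrangians. The cutting argument was
suggested by Sylvan's result \cite{Syl} that Viterbo restriction is a homological
epimorphism. No result of these two papers is used.

\section{A substitute for the Palais--Smale condition}\label{sec:PS}

Throughout, $H$ is admissible and $\Sigma$ is of restricted contact type.

\subsection{Estimates for orbits}
For an orbit segment $x=(q,p):[0,T]\to T^*M$ we write $u=\dot q$, $L=\int|u|\,dt$ and
$a=\int x^*\lambda$. Where \eqref{eq:H} holds, $\lambda(X_H)=|u|^2+\theta(u)$ and
$|\nabla_tu+\grad V|\le|d\theta|\,|u|$. As in \cite{BPV,BPRV,SZ} we test against the
gradient of $V$. With $\nu=-\grad V/|\grad V|$ we get, outside a compact subset of $M$,
\begin{equation}\label{eq:escape}
\tfrac{d}{dt}\langle u,\nu\rangle\ge|\grad V|-\eta(q)\,(|u|+|u|^2),
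\qquad \eta\to0\text{ at infinity}.
\end{equation}

\begin{lemma}\label{lem:far}
There are a compact set $K_1\subset M$ and a constant $C_1\geq0$ such that
$a\ge\frac14\int(1+|u|^2)\,dt-C_1$ for every orbit segment whose interior lies over
$M\setminus K_1$.
\end{lemma}

\begin{proof}
Let $u_0=4\sup|\theta|+1$ and $\mu=2u_0^2/c_V$. Take a bounded smooth function $\zeta$
on $\R$ with $0\le\zeta'\le\mu$, and $\zeta'=\mu$ on $[-u_0,u_0]$. Choose $K_1$ so large
that outside it \eqref{eq:H} and \eqref{eq:escape} hold, $|\grad V|\geq c_V$, and
$\mu\eta\le\frac18$. The quantity
$\lambda(X_H)+\frac d{dt}\zeta(\langle u,\nu\rangle)$ is at least
$-\frac14u_0^2+2u_0^2-\frac14u_0^2$ if $|u|\le u_0$, and at least
$\frac34|u|^2-\frac14|u|^2$ if $|u|\ge u_0$. In both cases it is at least
$\frac14(1+|u|^2)$. Now integrate.
\end{proof}

\begin{proposition}\label{prop:contact}
There are $\eps,\kappa,c_0>0$ such that $a\ge\kappa(T+L)-c_0$ for every orbit segment in
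$\{|H|\le\eps\}$.
\end{proposition}

\begin{proof}
Put $\alpha=\lambda+d\varphi$, and let $D$ be the oscillation of $\varphi$ on the compact
set $\{|H|\le1\}\cap\pi^{-1}(K_1)$. Let $K_2$ be the closed neighborhood of $K_1$ of
radius $16(C_1+D)$. An \emph{excursion} is a segment which has its end points over $K_1$,
has its interior over $M\setminus K_1$, and leaves $\pi^{-1}(K_2)$. By
Lemma~\ref{lem:far}, an excursion in $\{|H|\le1\}$ satisfies
\[
\textstyle\int x^*\alpha\ge\frac18(T+L)-C_1-D\ge\frac1{16}(T+L).
\]
By compactness there are $\eps\le1$ and $\kappa\le\frac1{16}$ with
$\alpha(X_H)\ge\kappa(1+|u|)$ on $\{|H|\le\eps\}\cap\pi^{-1}(K_2)$. A segment with both
end points over $K_1$ consists of finitely many excursions and of pieces over $K_2$.
Hence it satisfies $a\ge\kappa(T+L)-D$. A general segment has in addition at most two
pieces to which Lemma~\ref{lem:far} applies, so any $c_0>D+2C_1$ will do.
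\end{proof}

Decrease $\eps$ so that $\eps\le\kappa/2$ and $H$ has no critical point in
$\{|H|\le2\eps\}$. Fix a base point $o\in M$. If $\pi(\Sigma)\ne M$, choose $o$ and $\eps$
such that $H>\eps$ on $T_o^*M$.

\medskip\noindent
\textbf{Standing assumption} (for the rest of Section~\ref{sec:PS} and for
Sections~\ref{sec:link} and~\ref{sec:join}). \emph{$\Sigma$ carries no periodic orbit.}
For the last assertion of Theorem~\ref{thm:alt} we only assume that there is no
contractible one. In that case all loops are taken to be contractible, and
Propositions~\ref{prop:loops} and~\ref{prop:cut} are not needed.
\medskip

A \emph{broken orbit} is a cyclic sequence of one or two orbit segments, with durations
$T_i>0$ and energies $s_i\in[0,\eps]$, each of which ends in the fiber where the next one
begins. Let $\delta$ be the sum of the norms of the jumps in $p$, and let $s,T,L,a$ be
the sums of the corresponding quantities of the segments. The \emph{action} is
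$A=a-\sum s_iT_i$. Proposition~\ref{prop:contact} gives
\begin{equation}\label{eq:lower}
A\ge\tfrac\kappa2(T+L)-2c_0 .
\end{equation}
By the standing assumption, $\delta+s>0$.

\begin{proposition}\label{prop:Loj}
For every $\beta>0$ there is a $C$ such that $|A|\le C(\delta+s)^2$ for all broken orbits
with $|A|\le\beta$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $|A|\le\beta$ and $|A|/(\delta+s)^2\to\infty$. Then
$\delta,s\to0$, and $T+L$ is bounded by \eqref{eq:lower}. We show that $T=O(\delta)$ and
$a=O(\delta^2)$ along a subsequence. This is a contradiction, as $|A|\le|a|+sT$.

Suppose first that a subsequence stays in a compact set. Then $T\to0$, for otherwise a
limit would be a periodic orbit on $\Sigma$. So we may assume that the broken orbits
converge to a point of $\Sigma$, where $X_H\ne0$. In cotangent coordinates the jumps add
up to $-\int X_H\,dt$, whence $T=O(\delta)$. Since $q$ is a closed curve,
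$a=\oint(p-p(0))\,dq=O((T+\delta)T)=O(\delta^2)$.

In the remaining case the broken orbits leave every compact set. By Lemma~\ref{lem:far},
$E=\int|u|^2dt$ is bounded. Put $J=\int|\grad V|\,dt\ge c_VT$. Integration of
\eqref{eq:escape} gives
\begin{equation}\label{eq:J}
J\le\delta+o(1)(L+E).
\end{equation}
Hence $J\to0$, $T\to0$ and $L\le\sqrt{TE}\to0$. By bounded geometry, all balls of some
fixed radius carry coordinates in which $g$ is uniformly equivalent to the Euclidean
metric and the Christoffel symbols are uniformly bounded. (These are harmonic
coordinates \cite[Theorem 1.2]{Heb}, used for a similar purpose in \cite{SZ}.) The closed
curve $q$ eventually lies in such a ball. Its coordinate velocity has mean zero and is
therefore bounded by its total variation:
\[
\max|u|=O(J+L+E+\delta).
\]
Since $L+E\le(T+L)\max|u|$, we obtain $\max|u|=O(J+\delta)$ and $L+E=o(J+\delta)$. Now
\eqref{eq:J} gives $J=O(\delta)$. Thus $T$ and $\max|u|$ are $O(\delta)$, and
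$|a|\le E+L\sup|\theta|=O(\delta^2)$.
\end{proof}

Since $|A|^{-1/2}$ is locally integrable, we can fix a continuous, locally integrable
function $w:\R\to[1/\eps,\infty]$, infinite exactly at $0$, such that
\begin{equation}\label{eq:w}
w(A)\,(\delta+s)>4\quad\text{for every broken orbit.}
\end{equation}
We put $\omega_0=\int_{-2c_0-1}^0w$.

\subsection{The discrete action}
Let $H_\infty=\frac12|p|^2+2\eps$. By a convex interpolation inside $\{H>\eps\}$ we
arrange that $H=H_\infty$ for $|p|\ge P(q)$, where $P$ is a smooth function. This changes
neither the set $\{H\le\eps\}$ nor the values of $H$ on it. On this set
$\lambda(X_H)\ge|u|-C_2$ for some constant $C_2$.

Given a compact set $Q\subset M$, choose a smooth function $V_1\ge0$ on $M$, zero near
$Q$, such that $\{H+V_1\le\eps\}$ is compact. Let $\chi\in C_c^\infty(T^*M,[0,1])$ be
equal to $1$ near this set and near $\{q\in Q,\ |p|\le P(q)\}$. Put
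\[
G=\chi\,(H+V_1)+(1-\chi)H_\infty .
\]
Let $M'$ be the double of a compact connected domain with $\pi(\operatorname{supp}\chi)$
in its interior, with a metric equal to $g$ near $\pi(\operatorname{supp}\chi)$. (If $M$
is closed, let $M'=M$.) Then $G$ extends by $H_\infty$ to $T^*M'$, and folding gives a
map $M'\to M$. We have $G=H$ over a neighborhood of $Q$. Since $V_1$ affects neither $u$
nor $\lambda(X_H)$,
\begin{equation}\label{eq:G}
\lambda(X_G)\ge|u|-C_2\quad\text{on }\{G\le\eps\}.
\end{equation}

A \emph{model} consists of such a pair $(M',G)$ and an even integer $m$. A statement holds
for \emph{large models} if it holds when $Q$ is sufficiently large and $m$ is sufficiently
large depending on $(M',G)$. A constant is \emph{uniform} if it does not depend on the
model. Let $\rho_0$ be the injectivity radius of $M'$.

\begin{lemma}\label{lem:gen}
For small $|t|$ there is a smooth family of functions $k_t$ on $T^*M'$, with $k_0=0$,
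$\partial_tk_t|_{t=0}=G$, and $k_t=tG$ outside a fixed compact set, such that
\[
S(q,q',p,t)=p(\exp_q^{-1}q')-k_t(q,p),\qquad d(q,q')<\rho_0,\quad p\in T_q^*M',
\]
has the following property. Where $\partial_pS=0$, there is an orbit $x:[0,t]\to T^*M'$ of
$G$ from $T_q^*M'$ to $T_{q'}^*M'$, lying over the ball $B_{\rho_0}(q)$, with
\[
\textstyle S=\int x^*\lambda-tG(x),\qquad dS=x(t)\,dq'-x(0)\,dq-G(x)\,dt .
\]
\end{lemma}

\begin{proof}
Let $\phi^t$ be the flow of $G$. For $y\in T^*_qM'$ put $q'=\pi\phi^t(y)$ and
$v=\exp_q^{-1}q'$, and let $\Theta_t(y)\in T_q^*M'$ be the pull-back of $\phi^t(y)$ by
$d(\exp_q)_v$. For small $t$ this makes sense on any fixed disc bundle, and
$\Theta_0=\mathrm{id}$. For large $|y|$ the flow is geodesic, and $\Theta_t(y)=y$ by the
Gauss lemma. So $\Theta_t$ extends by the identity to a diffeomorphism. Let
$\sigma(y,t)=\int_0^t(\lambda(X_G)-G)(\phi^\tau y)\,d\tau$ and define
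\[
k_t(\Theta_ty)=\Theta_t(y)(v)-\sigma(y,t).
\]
For large $|y|$ this equals $tG(y)$, and we extend it by that formula.

Let $j(y,t)=(q,q',\Theta_ty,t)$, for all $y$ whose orbit up to time $t$ has length less
than $\rho_0$. Then $S\circ j=\sigma$, and the first variation formula reads
$d\sigma=\phi^t(y)\,dq'-y\,dq-G\,dt$. Along $j$ we have $\partial_{q'}S=\phi^t(y)$, by the
definition of $\Theta_t$. Hence, in local coordinates,
\[
j^*\bigl((\partial_qS+y)\,dq+\partial_pS\,dp+(\partial_tS+G)\,dt\bigr)=0 .
\]
As $(q,p,t)$ are coordinates on the domain of $j$, the three coefficients vanish. Finally,
the equation $\partial_pS=0$ says that $\exp_q^{-1}q'=\partial_pk_t(q,p)$. It determines
$q'$, so all its solutions lie in the image of $j$.
\end{proof}

For small $t\ge0$, and with a constant $C_G$ depending on $G$, we have
\begin{equation}\label{eq:k}
|k_t-tG|\le\tfrac14\eps t,\qquad \partial_tk_t\ge\tfrac12|p|^2-C_G,\qquad
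|\partial_pk_t|\le C_G\,t\,(1+|p|).
\end{equation}

Let $N\in\{m,2m,\dots,5m\}$. A \emph{loop with $N$ steps} is a sequence
$z=(q_j,p_j,t_j)_{j\in\Z/N}$ with $(q_j,p_j)\in T^*M'$, with small times $t_j\ge0$, and
with $d(q_j,q_{j+1})\le\rho_0/2$. Its vertices $q_j$ define a closed broken geodesic. With
$v_j=\exp_{q_j}^{-1}q_{j+1}$, its \emph{action} is
\[
\A(z)=\sum_j\bigl(p_j(v_j)-k_{t_j}(q_j,p_j)\bigr).
\]
Let $\Crit$ be the compact set of loops for which all $t_j$ vanish and all $(q_j,p_j)$ are
equal to one point of $\{G\le0\}$. On this set $\A=0$.

By a \emph{path} we mean a $1$-Lipschitz map $[0,l]\to M$. Its \emph{duration} $l\geq0$ is
allowed to vary, and durations add under concatenation. A \emph{framing} of a point is a
path from $o$ to it, and a framing of a loop is a framing of $q_0$. Let $E_N(R)$ be the
space of framed loops with $N$ steps such that $\A\le R$, all $t_j\le R/m$, and the framing
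has duration at most $R$.

\subsection{Deformations}

\begin{proposition}\label{prop:def}
For all $R,\beta>0$ there is a uniform $R'$ such that the following holds for large models.
There are homotopies $E_N(R)\times[0,1]\to E_N(R')$, starting at the inclusion and not
increasing $\A$, which achieve any one of the following:
\begin{enumerate}
\item[(i)] a given compact subset of $\{\A<0\}$ is moved into $\{\A\le-\beta\}$;
\item[(ii)] $E_N(R)$ is moved into $\{\A\le\delta_0\}$, for a given $\delta_0>0$;
\item[(iii)] $E_N(R)$ is moved into $\cU\cup\{\A<0\}$, for a given neighborhood $\cU$ of
$\Crit$.
\end{enumerate}
The vertices $q_0$ and $q_{N/2}$ trace out continuously varying paths (in $M'$), and the
framing is prolonged by the first of these. For loops in $\{\A<0\}$ both paths have
duration at most $\omega_0$.
\end{proposition}

\begin{proof}
Put $R'=R+1+2\int_{-\beta-1}^Rw$. Let $\mathcal C$ be the set of loops with
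$d(o,q_0)\le R'$, $t_j\le R'/m$ and $-\beta-1\le\A\le R$. Call $q_0$ and $q_{N/2}$ the
marked vertices. Near $\mathcal C\setminus\Crit$ we construct a smooth vector field $Y$
with these properties:
\begin{enumerate}
\item $d\A(Y)\le-1$;
\item $dt_j(Y)=\alpha_j-\alpha_j't_j$, with $0\le\alpha_j\le2w(\A)/N$ and $\alpha_j'\ge0$;
\item the marked vertices have speed at most $w(\A)$, and speed zero where
$\A\le-2c_0-1$;
\item no vertex moves where some $|v_j|\ge\rho_0/2$;
\item only the times move where $\sum|p_j|^2$ is sufficiently large.
\end{enumerate}
The conditions are convex, so it suffices to construct $Y$ locally.

By \eqref{eq:k} there is a constant $C_G'$ such that
$\sum\partial_tk_{t_j}(q_j,p_j)>\eps N$ on the open set $\{\sum|p_j|^2>C_G'N\}$. On this
set we take $Y=(\eps N)^{-1}\sum\partial_{t_j}$. Now let $z$ be a point of
$\mathcal C\setminus\Crit$ with $\sum|p_j|^2\le C_G'N$. If some $|v_j|=\rho_0/2$, then
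$\partial_{p_j}\A=v_j-\partial_pk_{t_j}\ne0$, because $|\partial_pk_{t_j}|=O(m^{-1/2})$.
In this case we move $p_j$ only. Otherwise, if the derivative of $\A$ with respect to the
momenta and the unmarked vertices does not vanish, we move these variables only.

If it vanishes, then by Lemma~\ref{lem:gen} the two halves of $z$ define two orbit segments
of $G$, with durations $T_1,T_2\ge0$ and energies $s_1,s_2$. Moreover
\[
d\A=\Delta_1\,dq_0+\Delta_2\,dq_{N/2}-s_1\sum_{0\le j<N/2}dt_j-s_2\sum_{N/2\le j<N}dt_j ,
\]
where $-\Delta_1$ and $-\Delta_2$ are the jumps at the marked vertices. There are four
cases.

\emph{Some $T_i>0$ and $s_i<0$.} Take a large negative multiple of
$\sum t_j\partial_{t_j}$, summed over that half.

\emph{Some $s_i>\eps$.} Increase the times of that half at a common rate slightly below
$2/(\eps N)$.

\emph{$T_1=T_2=0$.} Then $\A(z)=0$, so the bounds involving $w$ are no restriction near
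$z$. Since $z\notin\Crit$, either $\Delta_1\ne0$ or $s_1>0$. We move $q_0$ or increase the
times of the first half.

\emph{None of the above.} The segments of positive duration form a broken orbit of $G$ with
action $\A(z)$ and $\delta\le|\Delta_1|+|\Delta_2|$. By \eqref{eq:G} its length is at most
$R+5R'(\eps+C_2)$. For large models it therefore lies over $Q$ and is a broken orbit of
$H$. (If it is contractible in $M'$, then it is contractible in $M$, by folding.) Now
\eqref{eq:lower} gives $\A(z)\ge-2c_0$. By \eqref{eq:w}, one of the numbers
$|\Delta_i|,s_i$ exceeds $1/w(\A(z))$. We move the corresponding marked vertex, or increase
the times of the corresponding half, at a rate that satisfies (1) and the upper bound in
(3) or (2) strictly.

This completes the construction. Divide $Y$ by $-d\A(Y)$, so that $d\A(Y)=-1$. Given a
neighborhood $\cU'$ of $\Crit$, multiply $Y$ by a cut-off function which vanishes near
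$\Crit$ and on $\{\A\le-\beta-1\}$, and which equals $1$ on $\{\A\ge-\beta\}\setminus\cU'$.
Consider a flow line starting at a loop in $E_N(R)$. By (2) and (3), the numbers $mt_j$ and
$d(o,q_0)$ grow by at most $2\int_{-\beta-1}^Rw$, and $t_j$ remains non-negative. By (4)
and (5), the inequalities $|v_j|\le\rho_0/2$ persist and the momenta remain bounded. So the
flow line exists for all positive times. We parametrize the traces of the marked vertices
by the integral of $w$ over the traversed values of $\A$ in $[-2c_0-1,\infty)$. They are
then $1$-Lipschitz and have the asserted properties.

For (i) and (ii), take $\cU'=\{|\A|<\delta_1\}$ with $\delta_1$ small, and flow for time
$R+\beta$. For (iii) we may assume that $\cU$ is open and relatively compact. Let
$\cU_1\subset\cU$ be a compact neighborhood of $\Crit$. The field $Y$ is bounded on
$\mathcal C\cap\overline{\cU}\setminus\operatorname{int}\cU_1$. Hence $\A$ drops by at least
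some $\delta_1>0$ along any flow line from $\cU_1$ to the complement of $\cU$. Take
$\cU'=\cU_1\cap\{|\A|<\delta_1\}$. A flow line that meets $\cU'$ stays in
$\cU\cup\{\A<0\}$ from then on. One that does not is in $\{\A<0\}$ at time $R+\beta$.
\end{proof}

\begin{corollary}\label{cor:deep}
Let $S$ and $Z$ be chains in $E_N(R)$ such that $\partial S=Z$ modulo $\{\A<0\}$ and
$\partial Z$ lies in $\{\A\le-\beta\}$. By adding to $S$ a chain in
$E_N(R')\cap\{\A<0\}$ we can arrange that $\partial S=Z$ modulo $\{\A\le-\beta\}$. The
durations of the framings grow by at most $\omega_0$, whatever the value of $\beta$. The
same holds if the loops also carry a framing of $q_{N/2}$.
\end{corollary}

\begin{proof}
Add the prism swept out by $\partial S-Z$ under the homotopy (i).
\end{proof}

\section{The topology of the hypersurface and of the domain it bounds}

\begin{proposition}\label{prop:top}
If {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:alt} holds, then $H_i(\Sigma;\Z)=0$ for all
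$i\ge n$.
\end{proposition}

\begin{proof}
We use cohomology with coefficients in $\mathbb Q/\Z$, so that
$H^i(W)=\operatorname{Hom}(H_i(W;\Z),\mathbb Q/\Z)$. The map $H_c^*(W)\to H^*(W)$ is zero.
Indeed, by Lefschetz duality its domain vanishes in case (a), and consists of multiples of
the dual of $F$ in case (b). In the latter case $M$ is non-compact, so $F$ is represented by
a fiber disjoint from any given compact cycle.

Hence $H^i(W)$ injects into the direct limit of the groups $H^i(W\setminus\pi^{-1}K)$ over
compact sets $K\subset M$. For large non-empty $K$, the space $W\setminus\pi^{-1}K$ is
homotopy equivalent to $\{V\le0\}\setminus K$. This is an $n$-manifold with no closed
component, so its cohomology vanishes in degrees $i\ge n$. Thus $H_i(W;\Z)=0$ for $i\ge n$.
Since also $H_{i+1}(W,\Sigma;\Z)=0$, the claim follows from the exact sequence of the pair.
\end{proof}

On $\{|H|\le2\eps\}$, for the original function $H$, there is a vector field $\xi$ with
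$dH(\xi)=1$ whose projection to $M$ is bounded. Near infinity it is obtained by moving $q$
along $\grad V/|\grad V|^2$ and keeping $p-\theta$ parallel, and elsewhere by a partition of
unity. Its flow trivializes $H$ over $[-2\eps,2\eps]$. From now on we take coefficients in a
field $\F$, and identify
\[
\cH:=H_*(\widetilde W,\widetilde\Sigma)\cong H_*(T^*\widetilde M,\{H>\eps\})
\cong H_*(T^*\widetilde M,\{H>-\eps\}).
\]
Fix a lift of $o$ and an orientation of $\widetilde M$. A \emph{framed cycle} $U$ is a chain
in the space of pairs consisting of a point $(q,p)\in T^*M$ and a framing of $q$, with
$\partial U$ in $\{H>\eps\}$. A framing determines a lift of $q$, so $U$ defines a class
$[U]\in\cH$. We write $|U|$ for the support of $U$ and $l_U$ for the maximal duration of its
framings.

\begin{lemma}\label{lem:framed}
In the lowest degree in which $\cH\ne0$, every class is represented by a framed cycle. If the
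based loop space $\Omega M$ is $\F$-acyclic, this holds in all degrees.
\end{lemma}

\begin{proof}
The pairs consisting of $(q,p)$ and a continuous curve from $o$ to $q$ form a fibration over
the simply connected space $T^*\widetilde M$, with connected fiber $\Omega\widetilde M$. Its
Serre spectral sequence relative to $\{H>\eps\}$ has
$E^2_{ij}=\cH_i\otimes H_j(\Omega\widetilde M)$. In both cases all differentials leaving the
relevant group $E^2_{i0}=\cH_i$ vanish, so its classes lift to the total space. Finally, a
compact family of curves can be deformed, with fixed end points, into a family of broken
geodesics, and these can be parametrized as paths.
\end{proof}

\section{The link}\label{sec:link}

Put $\sH_N(R)=H_*\bigl(E_N(R),E_N(R)\cap\{\A<0\}\bigr)$. Over a family of framed points the
bundle $T^*M$ is trivial, and it is oriented by the lift to $\widetilde M$. We can therefore
multiply chains by balls of momenta. Overall signs will play no role.

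Let $U$ be a framed cycle and let $j\in\Z/N$. Choose $C\ge1$ such that
$H-\frac\eps4\ge\frac12|p|^2-C$ over the ball $B_{l_U+1}(o)$. Fix times $t_i>0$ with
\begin{equation}\label{eq:times}
t_j\le1/m,\qquad C\sum_{i\ne j}t_i<\tfrac12\eps\,t_j .
\end{equation}
To a framed point $(q,p)$ of $U$ we assign the loops with these times, with all $q_i=q$, with
$p_j=p$, and with the remaining momenta in a large ball. This gives a chain $\iota_j(U)$. By
\eqref{eq:k},
\begin{equation}\label{eq:const}
\A\le-\sum_it_i\bigl(H(q,p_i)-\tfrac\eps4\bigr)
\end{equation}
on this chain. The right-hand side is at most $1$ for large $m$. It is negative over
$\partial U$, by \eqref{eq:times}, and also when the momenta are large. So $\iota_j(U)$
defines a class in $\sH_N(R)$ for $R\ge l_U+1$. The class does not depend on the ball. It
does not depend on the times either, since \eqref{eq:times} is a convex condition.

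\begin{lemma}\label{lem:link}
For every $R$ and for large models there is a linear map $\mathsf d:\sH_N(R)\to\cH$ with
$\mathsf d\,\iota_0(U)=\pm[U]$ for all framed cycles $U$ with $l_U+1\le R$.
\end{lemma}

\begin{proof}
Let $R'$ be as in Proposition~\ref{prop:def}, with $\beta=1$. Put
$|v|^2=\sum_{j=1}^{N-1}|v_j|^2$. If $|v|$ is small, all vertices are within distance
$O(|v|)$ of $q_0$. Let $\Pi_j$ be parallel transport along the short geodesic from $q_j$ to
$q_0$. We identify vectors with covectors and define, for $\mu>0$,
\[
\Psi_j(z)=\Pi_j(p_j-\mu v_j)-p_0,\qquad 1\le j\le N-1 .
\]
For small $\rho>0$ the linking set is the closed set
\[
D=\{z\in E_N(R'):\ H(q_0,p_0)\le-\eps,\ |v|\le\rho,\ \Psi_1=\dots=\Psi_{N-1}=0\}.
\]
In normal coordinates at $q_0$ one sees that $\sum_{j=0}^{N-1}\Pi_jv_j=O(|v|^2)$. On $D$ the
point $(q_0,p_0)$ ranges over a compact set. Hence for large $\mu$ we have on $D$
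\[
\sum_jp_j(v_j)=p_0\Bigl(\sum_j\Pi_jv_j\Bigr)+\mu|v|^2\ge|v|^2 .
\]
Next decrease $\rho$ until $G(q_j,p_j)\le-\eps/4$ on $D$ for all $j$. Then
$k_{t_j}(q_j,p_j)\le0$ by \eqref{eq:k}, and so $\A\ge|v|^2$ on $D$.

Let $X=E_N(R')\cap\{\A\le\rho^2/2\}$ and $O=X\cap\{|v|<\rho\}$. The closed subset $D\cap X$
of $X$ misses $\{\A<0\}$ and lies in the open subset $O$. Let $\mathcal V\to T^*\widetilde M$
be the oriented vector bundle with fibers $(T_q^*\widetilde M)^{N-1}$, and let $\mathcal W$
be the part of its zero section over $\{H\le-\eps\}$. The lift of $(q_0,p_0)$ and the
$\Psi_j$ define a map $(O,O\setminus D)\to(\mathcal V,\mathcal V\setminus\mathcal W)$. We let
$\mathsf d$ be the composition
\begin{align*}
\sH_N(R)\to H_*(X,X\cap\{\A<0\})&\to H_*(X,X\setminus D)\cong H_*(O,O\setminus D)\\
&\to H_*(\mathcal V,\mathcal V\setminus\mathcal W)\cong\cH .
\end{align*}
The first arrow comes from Proposition~\ref{prop:def}(ii), and the last map is the Thom
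isomorphism. If the times are small enough, then $\iota_0(U)$ lies in $X$, and it stays there
during the homotopy. On this chain $\Psi_j=p_j-p$, so it is mapped to the Thom image of
$[U]$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $N=2m$. Modulo $\{\A<0\}$, the chain $\iota_0(U)$ is homologous to $\pm\iota_m(U)$
through loops in $E_{2m}(l_U+1)$ all of whose vertices stay close to the point $q$. In
particular, the framing of $q$ extends by short geodesics to framings of $q_0$ and $q_m$.
\end{lemma}

\begin{proof}
Let $\xi$ range over $(T_q^*M)^N$ modulo the diagonal, with the norm
$|\xi|^2=\sum|\xi_i-\xi_{i-1}|^2$. For $j=0,m$ we represent $\iota_j(U)$ by
$p_i=p+\xi_i-\xi_j$ with $|\xi|\le\varrho$, where $\varrho$ is large. Let $Y$ be the compact
set of parameters for which $|\xi|=\varrho$ or the framed point lies in $|\partial U|$. For
$\eta\ge0$ and $\sigma\in[0,1]$ put
\[
q_i=\exp_q\bigl(\eta(\xi_i-\xi_{i-1})\bigr),
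\]
and let $p_i$ be the parallel translate to $q_i$ of $p+\xi_i-(1-\sigma)\xi_0-\sigma\xi_m$.
Summation by parts gives
\[
\sum p_i(v_i)=-\eta|\xi|^2+O(\eta^2|\xi|^2)\le-\tfrac12\eta|\xi|^2
\]
for $0\le\eta\le\eta_0$, if $\eta_0>0$ is small. We also take $\eta_0$ so small that, for
$\sigma=0,1$ and the corresponding times, the sum $\sum t_i(H(q_i,p_i)-\eps/4)$ from
\eqref{eq:const} stays positive on $Y$.

Start with $\sigma=\eta=0$. Increase $\eta$ to $\eta_0$, and then scale all times down by a
common factor. Throughout, $\A<0$ on $Y$. There is a $\varrho_0\in(0,\varrho)$ such that over
$|\partial U|$, for $|\xi|\le\varrho_0$ and any $\sigma$, all $(q_i,p_i)$ lie in
$\{H>\eps\}$. There $\A<0$ for any positive times. For $|\xi|\ge\varrho_0$ we have
$\A\le-\frac12\eta_0\varrho_0^2+C\sum t_i$, which is negative for small times. So we may move
$\sigma$ to $1$, while changing the times linearly to a small multiple of those of
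$\iota_m(U)$. Reversing the first two steps leads to $\pm\iota_m(U)$.
\end{proof}

\section{Joining and cutting loops}\label{sec:join}

\subsection{Blocks}
Let $\gamma$ be a path of duration $l'\le l$ in the closed ball of radius $l$ about $o$, and
let $0<\tau\le1$. A \emph{block along $\gamma$} is a sequence of $m$ steps with vertices
$\gamma(jl'/m)$, times $\tau/m$ and arbitrary momenta. Over this ball
$H-\frac\eps4\ge\frac12|p|^2-C$, with $C=C(l)\geq0$. By \eqref{eq:k}, in a large model the
block contributes at most
\begin{equation}\label{eq:block}
\frac1m\sum_j\Bigl(l|p_j|-\frac\tau2|p_j|^2+C\tau\Bigr)
\le\frac{l^2}\tau+C\tau-\frac\tau{4m}\sum_j|p_j|^2
\end{equation}
to the action. If $\gamma$ is constant, the term $l^2/\tau$ can be omitted. Unless stated
otherwise $\tau=1$, and then the contribution is at most the uniform constant $b(l)=l^2+C$.

When a block is attached to a chain, its momenta range over a ball. By \eqref{eq:block} we can
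and do take this ball so large that the action on its boundary is as negative as we please,
throughout any homotopy under consideration.

For a closed path $\ell$ at $o$, let $e_\ell$ be the relative cycle formed by a block along
$\ell$ and a constant block at $o$, with trivial framing. For constant $\ell$ we write $e$. A
linear change of the times shows that $e$ is homologous to $\pm\iota_0$ of a large disc in
$T_o^*M$. Hence
\begin{equation}\label{eq:de}
\mathsf d\,e=\pm F .
\end{equation}
We call $e_\ell$ \emph{negligible} if there is a uniform $R$ such that $e_\ell=0$ in
$\sH_{2m}(R)$ for large models.

Let $U$ be a framed cycle and let $\beta>0$. Apply Corollary~\ref{cor:deep} to
$S=\iota_0(U)$ and $Z=0$, with $N=m$. We obtain a chain $Z_\beta$ which agrees with
$\iota_0(U)$ modulo $\{\A<0\}$ and whose boundary lies in $\{\A\le-\beta\}$. On $Z_\beta$ we
have $\A\le1$, and the framings have duration at most $l_U+\omega_0$. It is essential that
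these two bounds do not depend on $\beta$. Let $Z_\beta c^k$ be the chain obtained by appending
$k$ constant blocks at $q_0$, and let $cZ_\beta$ be obtained by putting one in front.

\begin{lemma}\label{lem:stab}
If $1\le k\le4$ and $\beta>k\,b(l_U+\omega_0)$, then $Z_\beta c^k$ is homologous to
$\pm\iota_0(U)$, and $cZ_\beta$ to $\pm\iota_m(U)$, modulo $\{\A<0\}$. The homologies do not
change the framings.
\end{lemma}

\begin{proof}
Decrease $\tau$ in the constant blocks. The boundary stays in $\{\A<0\}$ by the choice of
$\beta$. The chain $Z_\beta-\iota_0(U)$ has compact support in $\{\A<0\}$, and the blocks add at
most $kC\tau$. For small $\tau$ this part can therefore be discarded, and the remaining times
satisfy \eqref{eq:times}.
\end{proof}

\subsection{Joining}

\begin{proposition}\label{prop:join}
If $e_\ell$ is negligible for some $\ell$, then $\cH=0$.
\end{proposition}

\begin{proof}
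By Lemma~\ref{lem:framed} it suffices to show that $[U]=0$ for every framed cycle $U$. Let
$e_\ell=0$ in $\sH_{2m}(R)$, where $R\ge1$ is uniform. Let $l$ be the sum of $l_U+R+2\omega_0$
and the duration of $\ell$. Put $b=b(l)$ and $\beta=R+4b+1$. By Corollary~\ref{cor:deep} there
is a chain $S$ with $\partial S=e_\ell$ modulo $\{\A\le-\beta\}$, on which $\A\le R$ and the
framings have duration at most $R+\omega_0$.

Let $(z,\gamma)$ be a framed loop of $Z_\beta$ and $(z',\gamma')$ one of $S$. We form a loop
with $5m$ steps, framed by $\gamma$, from
\[
z,\qquad\text{a block along }\gamma^{-1}\ell^{-1}\gamma',\qquad z',\qquad
\text{a block along }\gamma'^{-1}\gamma .
\]
Its action is at most $\A(z)+\A(z')+2b$. This turns $Z_\beta\times S$ into a chain in
$E_{5m}(R_1)$, with $R_1$ uniform. By the choice of $\beta$, the boundary of this chain modulo
$\{\A<0\}$ is, up to sign, the chain $Z'$ obtained from $Z_\beta\times e_\ell$. Thus $Z'=0$ in
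$\sH_{5m}(R_1)$.

The loops of $Z'$ consist of $z$ followed by four blocks, which run out along
$(\ell\gamma)^{-1}$ and back along $\ell\gamma$. Retract this path along itself to $q_0$. The
four blocks contribute at most $4b<\beta$, so the boundary stays in $\{\A<0\}$. Hence $Z'$ is
homologous to $\pm Z_\beta c^4$, and by Lemma~\ref{lem:stab} to $\pm\iota_0(U)$. After a uniform
increase of $R_1$ we get $\iota_0(U)=0$ in $\sH_{5m}(R_1)$ for large models.
Lemma~\ref{lem:link} gives $[U]=0$.
\end{proof}

\begin{proposition}\label{prop:loops}
If $\Omega M$ is not $\F$-acyclic, then $e_\ell$ is negligible for some $\ell$.
\end{proposition}

\begin{proof}
There are a class $\xi\in H^k(\Omega M)$ which vanishes on the constant loop, a family of closed
paths $f:K\to\Omega M$ over a connected finite complex, and a class $y\in H_k(K)$ with
$\langle f^*\xi,y\rangle=1$. (If $\pi_1(M)\ne1$, take $k=0$ and a single non-contractible loop.)
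Let $B$ be the ball of momenta. The cycles $e_{f(\cdot)}$ define a map
\[
h:(X,Y)=K\times(B,\partial B)\to\bigl(E_{2m}(R),\{\A<0\}\bigr),
\]
where $R$ is uniform by \eqref{eq:block}. Let $R'$ be as in Proposition~\ref{prop:def}, with
$\beta=1$. Define $\Gamma:E_{2m}(R')\to\Omega M$ by folding the broken geodesic of a loop into
$M$ and conjugating it by the framing. For large models $\Gamma h$ is homotopic to
$f\circ\mathrm{pr}_K$. Hence, for any $\ell\in f(K)$,
\begin{equation}\label{eq:cap}
e_\ell=\pm h_*\bigl((\Gamma h)^*\xi\cap(y\times[B])\bigr).
\end{equation}

The set $\cU=\{\sum_j|v_j|<\rho_0\}$ is an open neighborhood of $\Crit$. On $\cU$ the map
$\Gamma$ is homotopic to the constant loop: first contract the broken geodesic to $q_0$, and
then contract the framing. By Proposition~\ref{prop:def}(iii), we may deform $h$ in
$E_{2m}(R')$ so that the open sets $X_1=h^{-1}(\cU)$ and $X_2=h^{-1}\{\A<0\}\supset Y$ cover
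$X$. Represent $(\Gamma h)^*\xi$ by a cocycle which vanishes on $X_1$, and $y\times[B]$ by the
sum of a chain in $X_1$ and a chain in $X_2$. The cap product in \eqref{eq:cap} is then a chain
in $X_2$, which $h$ maps into $\{\A<0\}$. So $e_\ell=0$ in $\sH_{2m}(R')$.
\end{proof}

\subsection{Cutting}

\begin{proposition}\label{prop:cut}
If there is a framed cycle $U$ such that $[U]$ is not a multiple of $F$, then $e$ is
negligible.
\end{proposition}

\begin{proof}
Put $l=l_U+2\omega_0+1$, $b=b(2l)$ and $\beta=3b+1$. We consider loops with $2m$ steps that
carry framings $\gamma_0$ of $q_0$ and $\gamma_m$ of $q_m$. On $Z_\beta c$ and $cZ_\beta$ we
take $\gamma_0=\gamma_m$. By Lemmas~\ref{lem:stab} and~\ref{lem:shift} there is a chain $S$ of
such loops with
\[
\partial S=Z_\beta c\pm cZ_\beta\quad\text{modulo }\{\A<0\}.
\]
By Corollary~\ref{cor:deep} we may assume that this holds modulo $\{\A\le-2b-1\}$. Both framings
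then have duration at most $l$ on $S$, and $\A$ and the numbers $mt_j$ are uniformly bounded
above.

Cut each loop at $q_0$ and $q_m$. Close the first half by a block along
$\gamma_m^{-1}\gamma_0$, and frame it by $\gamma_0$. Close the second half by a block along
$\gamma_0^{-1}\gamma_m$, and frame it by $\gamma_m$. We obtain pairs of framed loops with $2m$
steps, whose actions satisfy $\A_1+\A_2\le\A+2b$. Thus the chains obtained by cutting
$Z_\beta c$ and $cZ_\beta$ are homologous, up to sign, modulo
\[
\mathcal N=\{\A_1<0\}\cup\{\A_2<0\}.
\]

On these two chains $\gamma_0=\gamma_m$, so the closing paths can be retracted to constant
paths. One loop of each pair then consists of two constant blocks at $q_0$, and we slide it to
$o$ along its framing. During these homotopies the three blocks contribute at most $3b<\beta$,
so the boundary stays in $\mathcal N$. We conclude that $(Z_\beta c)\times e$ and
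$\pm\,e\times(Z_\beta c)$ are homologous modulo $\mathcal N$.

This homology takes place in $\{\A_1+\A_2\le R-1\}$, for a uniform $R$ which also bounds the
durations of the framings and the numbers $mt_j$. We take $R$ so large that $\A<R$ on
$Z_\beta c$ and on $e$. The closed subset where $\max(\A_1,\A_2)\ge R$ lies in the open set
$\mathcal N$, and can be excised. The K\"unneth formula and Lemma~\ref{lem:stab} now give
\[
\iota_0(U)\otimes e=\pm\,e\otimes\iota_0(U)\quad\text{in }\sH_{2m}(R)\otimes\sH_{2m}(R).
\]
Choose a linear functional $\psi$ on $\cH$ with $\psi([U])=1$ and $\psi(F)=0$, and apply
$\psi\circ\mathsf d$ to the first factor. By Lemma~\ref{lem:link} and \eqref{eq:de} we obtain
$e=0$ in $\sH_{2m}(R)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
If $\cH=0$ for every field $\F$, then $H_*(\widetilde W,\widetilde\Sigma;\Z)=0$. The chain
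complex of this pair is then an acyclic complex of free $\Z[\pi_1M]$-modules, bounded below, and
hence contractible. So $H_*(W,\Sigma;\Z)=0$ as well, and (a) holds.

Suppose that $\pi(\Sigma)\ne M$. Then $H>\eps$ on $T_o^*M$, so by \eqref{eq:k} the chain $e$
lies in $\{\A<0\}$ and is negligible. Proposition~\ref{prop:join} gives $\cH=0$ for every field.
Only contractible loops occur in this argument, so the last assertion of the theorem is proved.

It remains to consider the case that $\pi(\Sigma)=M$ and $\cH\ne0$ for some field $\F$. For
every such field, $\Omega M$ is $\F$-acyclic, by Propositions~\ref{prop:join}
and~\ref{prop:loops}. In particular $M$ is simply connected. By Lemma~\ref{lem:framed}, all
classes in $\cH=H_*(W,\Sigma;\F)$ are represented by framed cycles. By
Propositions~\ref{prop:join} and~\ref{prop:cut}, $\cH$ is therefore one-dimensional and spanned
by $F$.

We claim that $H_*(W,\Sigma;\Z)$ is finitely generated. This is clear if $M$ is compact.
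Otherwise choose a non-empty compact set $K\subset M$ outside which \eqref{eq:H} holds and
$|\grad V|\ge c_V$. As $\pi(\Sigma)=M$, we have $V\le0$ outside $K$. Following the gradient of
$V$ from a point $q\notin K$ shows that $V(q)\le-c_V\,d(q,K)$. So for large $C$ the set
$\{V\ge-C\}$ is a compact domain containing $K$, and it is a deformation retract of $M$. Over its
complement $(W,\Sigma)$ is a disc bundle with its sphere bundle. This proves the claim.

The Euler characteristic of $(W,\Sigma)$ is thus defined, and it equals $(-1)^n$. Hence
$\cH\ne0$ for \emph{every} field, and the conclusions above hold for all fields. It follows that
$\Omega M$ is acyclic over $\Z$, so that $M$ is contractible. It also follows that
$H_*(W,\Sigma;\Z)$ is infinite cyclic and generated by $F$. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:top}, the hypothesis on $H_i(\Sigma;\Z)$ excludes both (a) and (b). The
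two assertions now follow from Theorem~\ref{thm:alt}.
\end{proof}

\end{document}
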